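# Weighted likelihood estimation under dependent two-phase designs with arbitrary sampling fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weighted likelihood estimators (WLEs) in semiparametric models when the phase II sample comes from a dependent design and may be a vanishing fraction of the phase I sample. The $Z$-theorems of Saegusa and Wellner, for regular and nonregular nuisance rates, are extended to this setting with no further condition on the model. The designs covered include all negatively associated designs, all pivotal methods and the fast cube method. The main tool is a comparison with independent sampling whose constant does not depend on the inclusion probabilities. It applies to every Donsker class, and an example shows that concentration of the design alone would not suffice. We also show that under the local pivotal method the unadjusted WLE attains the smallest asymptotic variance among all the designs and weight adjustments considered.

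## 1. Introduction

In a two-phase study, inexpensive variables are recorded for a large cohort. Expensive variables are then recorded for a subsample whose selection depends on the cohort data. If the cohort is a registry or a biobank, the subsample is often a very small part of it. The cohort data also permit designs much finer than a division into a few strata.

We work in the following framework.

- The vectors $W_i=(X_i,U_i)$, $i\le N$, are i.i.d. with law $P$. The law of $X$ belongs to a semiparametric model with parameter $(\theta,\eta)$, and $U$ is auxiliary.
- Phase I reveals $V_i=V(W_i)\in\mathcal V$. Let $\mathcal A_N=\sigma(V_1,\dots,V_N)$.
- Phase II reveals $X_i$ when $\xi_i=1$. The vector $\xi\in\{0,1\}^N$ is independent of $(W_i)$ given $\mathcal A_N$, and $\pi_i=E[\xi_i\mid\mathcal A_N]$.
- The phase II sample size is of order $n=n_N$, where $n\to\infty$ and $n/N\to\rho\in[0,1]$.

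Building on Breslow and Wellner [8], Saegusa and Wellner [25] found the limit law of the WLE, with and without adjusted weights. They assumed simple random sampling within finitely many fixed strata, with $\pi_i$ bounded away from zero, and left other designs as an open problem. Functional limit theorems for other designs were obtained in [6] for distribution functions, and in [5] for designs close to rejective sampling under a uniform entropy condition. Han and Wellner [18] stated results for all Donsker classes and very general designs.

Popov [23] has recently shown that the uniform limit theorems of [18] fail under the assumptions made there. He restored them for conditionally sub-Gaussian designs by means of the Bednorz–Latała theorem [3]. His is the closest result to ours. Like [18] and [25], it requires $\min_i\pi_i\ge\pi_0>0$, and its constants depend on $\pi_0$.

This paper makes three contributions. First, we prove both $Z$-theorems of [25] at the rate $\sqrt n$, with no restriction on $n/N$, and give a general variance formula (Theorems 3.1 and 3.2). Our class of designs contains all the zero–one designs of [23].

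Second, we prove a maximal inequality that is uniform in the sampling fraction (Theorems 5.1 and 5.2). Small fractions present a new obstacle. A design can satisfy a Bernstein inequality for every linear statistic and still make the weighted process of a bounded Donsker class diverge (Proposition 5.1). We identify a second condition, automatic in the setting of [23], which removes this obstacle.

Third, we find the limit law under the local pivotal method [16], in any separable metric space and without smoothness assumptions (Theorem 4.1). With the same inclusion probabilities, the unadjusted WLE under this design is at least as precise as each of the five estimators of [25].

Section 2 describes the designs and estimators, and Section 3 states the $Z$-theorems and compares variances. Section 4 treats examples. Section 5 gives the results for inverse probability weighted (IPW) empirical processes, and Section 6 lists remaining questions. Proofs for Sections 3 and 5 are in the Appendix.

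## 2. Designs, models and estimators

Let $\mathbb P_k$ and $\mathbb G_k=\sqrt k(\mathbb P_k-P)$ be the empirical measure and process of $W_1,\dots,W_k$. Take $n\le N$ to be an integer, put $b_i=n/(N\pi_i)$, and define
$$
\mathbb P_N^\pi f=\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}f(W_i),\qquad
\mathbb G_N^\pi=\sqrt n(\mathbb P_N^\pi-P),
$$
$$
\mathbb D_Nf=\sqrt n(\mathbb P_N^\pi-\mathbb P_N)f=\frac1{\sqrt n}\sum_{i=1}^N(\xi_i-\pi_i)b_if(W_i).
$$
The letter $L$ denotes a universal constant that may change from line to line. As in [18, 23], we avoid measurability questions by assuming that suprema over function classes can be taken over countable subclasses.

### 2.1. Phase II designs

The following definitions are conditional on $\mathcal A_N$. A design is *negatively correlated* if, for every $S\subset\{1,\dots,N\}$,
$$
E\prod_{i\in S}\xi_i\le\prod_{i\in S}\pi_i,\qquad E\prod_{i\in S}(1-\xi_i)\le\prod_{i\in S}(1-\pi_i).\tag{2.1}
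$$
Negative association implies (2.1). Examples are Bernoulli sampling, simple random sampling within arbitrary data-dependent strata, and rejective sampling [7, 21].

A *martingale design of order $r$* is generated by a martingale $x(0),\dots,x(T)$ in $[0,1]^N$ with $x(0)=\pi$ and $x(T)=\xi$. Before step $t$, a set $J_t$ of at most $r$ units is chosen, and only these coordinates may change. The design is *sequential* if $\{t:i\in J_t\}$ is an interval for each $i$. The fast cube method [10, 15] with $k$ balancing variables is sequential of order $k+1$.

A *pivotal design* [14] repeatedly picks two undecided units $I,J$, meaning that $x_I,x_J\in(0,1)$. It adds $(\Delta,-\Delta)$ to $(x_I,x_J)$, where $\Delta$ has conditional mean zero and decides at least one of the two. If a single undecided unit $i$ remains, it is selected with probability $x_i$. The design is *local* if $V_J$ is always nearest to $V_I$ among the other undecided units. The rule for choosing $I$ is arbitrary, so both versions in [16] are included.

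### 2.2. Estimators

Given factors $a_i$ computed from the observed data, put
$$
\mathbb P_N^{\pi,a}f=\frac1N\sum_{i=1}^N\frac{\xi_ia_i}{\pi_i}f(W_i),\qquad \mathbb G_N^{\pi,a}=\sqrt n(\mathbb P_N^{\pi,a}-P).
$$
The unadjusted case is $a_i\equiv1$. Let $\dot\ell_{\theta,\eta}$ be the score for $\theta\in\mathbb R^d$ and $B_{\theta,\eta}$ the score operator for $\eta$, which ranges over a subset of a normed space. A WLE $(\hat\theta_N,\hat\eta_N)$ approximately solves the likelihood equations with $\mathbb P_N^{\pi,a}$ in place of $\mathbb P_N$. We write $I_0$ and $\tilde\ell$ for the complete-data efficient information, assumed finite and nonsingular, and the efficient influence function.

## 3. Asymptotics for the WLE under general designs

### 3.1. Conditions on the design and the weights

**Condition 3.1 (Inclusion probabilities).** There is $\kappa\ge1$ such that $1/\kappa\le b_i\le\kappa$ almost surely for all $i$ and $N$.

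**Condition 3.2 (Dependence).** There is $r\ge1$ such that the following hold for every $N$, conditionally on $\mathcal A_N$.

(a) If $\max_i|t_i|\le1/r$, then $E\exp\{\sum_it_i(\xi_i-\pi_i)\}\le\exp\{r\sum_i\pi_it_i^2\}$.

(b) There is a random subset $A$ of the sample, possibly using extra randomization, such that for all $i$ and $S$,
$$
\Pr(i\in A\mid\xi)\ge\xi_i/r,\qquad \Pr(S\subset A)\le\prod_{i\in S}\pi_i .
$$

**Condition 3.3 (Adjusted weights).** For a bounded $w:\mathcal V\to\mathbb R^k$ and a square integrable $z:\mathcal V\to\mathbb R^k$,
$$
\max_i\big|a_i-1+w(V_i)^T(\mathbb P_N^\pi-\mathbb P_N)z\big|=o_P(n^{-1/2}).
$$
We put $Qf=P[fw^T]z$, so that $Q=0$ for unadjusted weights.

These three conditions will give the asymptotic expansions. The next one is used only to identify the limit law, and involves only functions of the phase I data.

**Condition 3.4 (Limit of the design).** (a) There is $b:\mathcal V\to[1/\kappa,\kappa]$ with $N^{-1}\sum_i|b_i-b(V_i)|\to_P0$.

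(b) There is a nonnegative quadratic form $\Gamma$ on $L_2(P_V)$ such that, for each $g\in L_2(P_V)$, the conditional law of $\mathbb D_Ng$ given $\mathcal A_N$ converges weakly in probability to $N(0,\Gamma(g))$.

For vector-valued $g$, let $\Gamma(g)$ be the symmetric matrix with $c^T\Gamma(g)c=\Gamma(c^Tg)$. With $m_f=E[f\mid V]$, define
$$
\Sigma(f)=\rho\operatorname{Var}(m_f)+P\big[b\operatorname{Var}(f\mid V)\big]+\Gamma(m_f-Qf).\tag{3.1}
$$

### 3.2. Nuisance parameters with a regular rate

Write $\vartheta=(\theta,\eta)$. Let $\{\psi_{\vartheta,h}:h\in\mathcal H\}$ list the coordinates of $\dot\ell_\vartheta$ and the centered nuisance scores used in the likelihood equations.

**Condition 3.5.** (a) $\hat\vartheta_N\to_P\vartheta_0$ and $\sup_h|\mathbb P_N^{\pi,a}\psi_{\hat\vartheta_N,h}|=o_P(n^{-1/2})$.

(b) For some $\delta>0$, the class $\{\psi_{\vartheta,h}:\|\vartheta-\vartheta_0\|<\delta,\ h\in\mathcal H\}$ is $P$-Donsker with an integrable envelope. Also $\sup_hP(\psi_{\vartheta,h}-\psi_{\vartheta_0,h})^2\to0$ as $\vartheta\to\vartheta_0$.

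(c) The map $\Psi(\vartheta)=(P\psi_{\vartheta,h})_h\in\ell^\infty(\mathcal H)$ vanishes at $\vartheta_0$. It has a Fréchet derivative $\dot\Psi$ there, with a bounded inverse on its range. For finitely many $h_l\in\mathcal H$ and $c_l\in\mathbb R^d$,
$$
\tilde\ell=\sum_lc_l\psi_{\vartheta_0,h_l},\qquad \sum_lc_l\dot\Psi(\vartheta-\vartheta_0)(h_l)=-(\theta-\theta_0).\tag{3.2}
$$

**Theorem 3.1.** *Under Conditions 3.1–3.3 and 3.5,*
$$
\sqrt n(\hat\theta_N-\theta_0)=\mathbb G_N^{\pi,a}\tilde\ell+o_P(1)=O_P(1).\tag{3.3}
$$
*If Condition 3.4 also holds, then $\sqrt n(\hat\theta_N-\theta_0)\rightsquigarrow N_d(0,\Sigma(\tilde\ell))$.*

### 3.3. Nuisance parameters with a nonregular rate

Let $h^*$ be the least favorable direction. Put $\varphi_{\theta,\eta}=I_0^{-1}(\dot\ell_{\theta,\eta}-B_{\theta,\eta}[h^*])$, so that $\varphi_{\theta_0,\eta_0}=\tilde\ell$.

**Condition 3.6.** There are $\alpha,\beta>0$ with $\alpha\beta>1/2$ such that:

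(a) $\hat\theta_N\to_P\theta_0$, $\|\hat\eta_N-\eta_0\|=O_P(n^{-\beta})$ and $\mathbb P_N^{\pi,a}\varphi_{\hat\theta_N,\hat\eta_N}=o_P(n^{-1/2})$.

(b) For every $C$ and every $\delta_k\downarrow0$,
$$
\sup\big\{|\mathbb G_k(\varphi_{\theta,\eta}-\tilde\ell)|:|\theta-\theta_0|\le\delta_k,\ \|\eta-\eta_0\|\le Ck^{-\beta}\big\}\to_P0 .
$$
Near $(\theta_0,\eta_0)$ the functions $\varphi_{\theta,\eta}$ have an integrable envelope, and $P|\varphi_{\theta,\eta}-\tilde\ell|\to0$ as $(\theta,\eta)\to(\theta_0,\eta_0)$.

(c) On the shrinking neighborhoods in (b),
$$
P\varphi_{\theta,\eta}=-(\theta-\theta_0)+o(|\theta-\theta_0|)+O(\|\eta-\eta_0\|^\alpha).
$$

**Theorem 3.2.** *Theorem 3.1 remains true with Condition 3.6 in place of Condition 3.5.*

**Remark 3.1.** Theorems 3.1 and 3.2 of [25] correspond to fixed strata and $n=N$. Their model conditions imply ours. In particular, (3.2) and Condition 3.6(c) follow by subtracting the nuisance equation in the direction $h^*$ from the equation for $\theta$. Estimated weights and the three calibrations of [25] satisfy Condition 3.3, by Taylor expansion in the fitted parameter, and $Q$ is then the operator called $Q_\#$ there. For ordinary calibration, for example, $w=(Pzz^T)^{-1}z$.

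### 3.4. Comparisons of designs

Fix $\rho$ and $b$, and put
$$
\Sigma_*=\rho I_0^{-1}+P\big[(b-\rho)\operatorname{Var}(\tilde\ell\mid V)\big].
$$
Formula (3.1), the identity $\operatorname{Var}\tilde\ell=I_0^{-1}$ and Theorem 4.1 below give the following.

**Corollary 3.1.** *For every design and adjustment in Theorems 3.1 and 3.2 that satisfy Condition 3.4,*
$$
\Sigma(\tilde\ell)-\Sigma_*=\Gamma(m_{\tilde\ell}-Q\tilde\ell)
$$
*is nonnegative definite. If $\mathcal V$ is a separable metric space, every local pivotal design attains $\Sigma_*$, with or without adjustment.*

For the design of [25], with stratum probabilities $\nu_j$ and sampling fractions $p_j$, the excess is
$$
\sum_j\nu_j\frac{1-p_j}{p_j}\operatorname{Var}\big(m_{\tilde\ell}-Q\tilde\ell\mid V\in\mathcal V_j\big).
$$
It vanishes only if $m_{\tilde\ell}-Q\tilde\ell$ is constant on every incompletely sampled stratum. A local pivotal design removes it for all models at once, with no knowledge of $m_{\tilde\ell}$.

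For $\rho>0$, $\Sigma_*$ is the variance of the optimally augmented estimator based on $\tilde\ell$ under Bernoulli sampling [24]. That fine stratification can replace augmentation is known for treatment effects and finite-dimensional moment conditions [1, 12].

## 4. Examples

### 4.1. Verifying the dependence condition

**Proposition 4.1.** *Condition 3.2 holds for:*

1. *negatively correlated designs, which include all pivotal designs, with $r=2$;*
2. *sequential martingale designs of order $r$;*
3. *designs with $\min_i\pi_i\ge\pi_0>0$ that are either martingale designs of bounded order, or satisfy $E[\exp\sum_it_i(\xi_i/\pi_i-1)\mid\mathcal A_N]\le\exp(c\sum_it_i^2)$ for a fixed $c$ and all $t$.*

The last assumption is that of [23]. Property (2.1) for pivotal rounding goes back to [26], and related concentration bounds for martingale rounding appear in [2].

*Proof.* Work conditionally on $\mathcal A_N$. Since $e^x-1\le x+x^2$ for $|x|\le1$, Condition 3.2(a) follows from
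$$
E\exp\Big(\sum_it_i\xi_i\Big)\le\prod_i\{1+\pi_i(e^{rt_i}-1)\}^{1/r}.\tag{4.1}
$$

(1) Write $e^{t\xi_i}=1+(e^t-1)\xi_i$ for $t\ge0$, and $e^{t\xi_i}=e^t+(1-e^t)(1-\xi_i)$ for $t\le0$. Expanding the product and using (2.1) gives (4.1) with $r=1$ when all $t_i$ have one sign. The Cauchy–Schwarz inequality then gives (4.1) with $r=2$ in general. For (b), let $A$ be the whole sample.

For a pivotal design, $\prod_Sx_i$ and $\prod_S(1-x_i)$ are concave along every direction $e_I-e_J$. They are therefore supermartingales, which proves (2.1).

(2) The geometric mean of $r$ positive affine functions is concave. Hence $\prod_i\{1+x_i(e^{rt_i}-1)\}^{1/r}$ is concave in any $r$ coordinates, and is a supermartingale for every martingale design of order $r$. This proves (4.1).

If the design is sequential, give each unit a label in $\{1,\dots,r\}$ when it first enters $J_t$, different from the labels of the other members of $J_t$. Units that never enter get label 1. Two units with the same label never belong to the same $J_t$. Let $A$ be the set of sampled units carrying an independent, uniformly chosen label. Then $\Pr(i\in A\mid\xi)=\xi_i/r$.

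For fixed $S$, the process
$$
1\{|J_s\cap S|\le1\text{ for all }s\le t\}\prod_{i\in S}x_i(t)
$$
is a supermartingale. Indeed, the indicator is nonincreasing and known before step $t$, and at most one factor moves while it equals one. The process starts at $\prod_S\pi_i$ and ends at 1 if $S\subset A$. This proves (b).

(3) Part (a) follows from (4.1), or from the sub-Gaussian bound applied to $(\pi_it_i)$. For (b), take $r\ge1/\pi_0$ and retain each sampled unit independently with probability $\pi_0$. ∎

### 4.2. Bernoulli and stratified sampling

Second-order expansion of Condition 3.2(a) at $t=0$, together with Condition 3.1, gives
$$
\operatorname{Var}\Big(\sum_it_i\xi_i\,\Big|\,\mathcal A_N\Big)\le2r\sum_i\pi_it_i^2,\qquad E(\mathbb D_Nf)^2\le2r\kappa Pf^2.\tag{4.2}
$$
For a continuous form $\Gamma$, it therefore suffices to check Condition 3.4(b) on bounded $g$.

Assume Conditions 3.1 and 3.4(a). Under Bernoulli sampling, Lindeberg's theorem gives $\Gamma(g)=P[(b-\rho)g^2]$. Under simple random sampling in finitely many fixed strata $\mathcal V_j$, where $b$ takes the values $b^{(j)}$, Hájek's theorem [17] gives
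$$
\Gamma(g)=\sum_j\nu_j(b^{(j)}-\rho)\operatorname{Var}(g\mid V\in\mathcal V_j).
$$
With $\rho=1$ and $b^{(j)}=1/p_j$, formula (3.1) reduces to the variances in [25].

### 4.3. The local pivotal method

Central limit theorems for pivotal sampling along a fixed ordering are given in [9]. In a local design, the order of the comparisons depends on the earlier outcomes.

**Theorem 4.1.** *Let $\mathcal V$ be a separable metric space with its Borel $\sigma$-field, and assume Conditions 3.1 and 3.4(a). Under any local pivotal design, $E(\mathbb D_Ng)^2\to0$ for all $g\in L_2(P_V)$. Thus Condition 3.4(b) holds with $\Gamma=0$.*

*Proof.* Let $u$ be bounded by $C$ and $C$-Lipschitz, and put $T_N=\sum_i(\xi_i-\pi_i)u(V_i)$. By (4.2) and $\pi_i\le\kappa n/N$,
$$
E(\mathbb D_Ng-n^{-1/2}T_N)^2\le\frac{4\kappa}N\sum_iE\{b_ig(V_i)-u(V_i)\}^2\to4\kappa P(bg-u)^2 .
$$
The convergence follows from Condition 3.4(a) by truncating $g$. Bounded Lipschitz functions are dense in $L_2(P_V)$, so it suffices to prove $ET_N^2=o(n)$.

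Orthogonality of martingale increments gives
$$
ET_N^2\le E\sum_t\Delta_t^2\{u(V_{I_t})-u(V_{J_t})\}^2+C^2,
$$
where the last term allows for a final single unit. It also shows that, after any stopping time, the squared increments of $x_i$ have conditional expected sum equal to the current value of $x_i(1-x_i)$.

Fix $\epsilon>0$. Choose disjoint Borel cells $C_1,\dots,C_K$ of diameter at most $\epsilon$ whose union has probability at least $1-\epsilon$. Each step is of at least one of three kinds.

- *The distance from $V_I$ to $V_J$ is at most $\epsilon$.* These steps contribute at most $C^2\epsilon^2E\sum_i\pi_i\le C^2\epsilon^2\kappa n$.
- *$V_I$ lies in no cell.* These contribute at most $4C^2E\sum_i\pi_i1\{V_i\notin\bigcup_lC_l\}\le4C^2\epsilon\kappa n$.
- *$V_I\in C_l$ and the distance exceeds $\epsilon$.* Then $I$ is the only undecided unit in $C_l$. From the first time $C_l$ contains exactly one undecided unit, the squared increments of that unit have expected sum at most $1/4$. Each cell therefore contributes at most $C^2$.

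Hence $ET_N^2/n\le C^2\{\kappa\epsilon^2+4\kappa\epsilon+(K+1)/n\}$. Let $N\to\infty$ and then $\epsilon\to0$. ∎

**Remark 4.1.** The proofs of Theorems 3.1 and 3.2 use Condition 3.4(b) only for $g=c^T(m_{\tilde\ell}-Q\tilde\ell)$. Suppose the fast cube method balances a bounded vector $y(V)\in\mathbb R^k$. Its flight phase preserves $\sum_ix_iy(V_i)/\pi_i$ and leaves at most $k$ units undecided, so $\mathbb D_Ny=O(n^{-1/2})$. The unadjusted WLE therefore attains $\Sigma_*$ whenever $m_{\tilde\ell}$ is linear in $y$. See [13] for related results on treatment effects.

### 4.4. The Cox model under right censoring

Let $X=(Y,\Delta,Z)$ consist of the observed time in $[0,\tau]$, the failure indicator and a bounded covariate. Assume Conditions 4.1–4.3 of [25], with $I_0$ nonsingular. Parts (b) and (c) of Condition 3.5 concern complete data and are verified in [28], Section 25.12.

For part (a), put $S_N(y,\theta)=\mathbb P_N^\pi[e^{\theta^TZ}1\{Y\ge y\}]$. The unadjusted WLE maximizes $\mathbb P_N^\pi[\Delta\{\theta^TZ-\log S_N(Y,\theta)\}]$ over the compact set $\Theta$, and
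$$
\hat\Lambda_N(t)=\mathbb P_N^\pi\big[\Delta1\{Y\le t\}/S_N(Y,\hat\theta_N)\big].
$$
By Corollary 5.1, $S_N$ converges uniformly to a limit bounded away from zero. The criterion thus converges uniformly to its complete-data limit, which is continuous and uniquely maximized at $\theta_0$. Hence $\hat\theta_N$ is consistent, and Corollary 5.1 then gives uniform consistency of $\hat\Lambda_N$. The likelihood equations hold once $\hat\theta_N$ is interior.

Under the hypotheses of Theorem 4.1 we conclude that $\sqrt n(\hat\theta_N-\theta_0)\rightsquigarrow N_d(0,\Sigma_*)$, however slowly $n$ grows with $N$.

## 5. General results for IPW empirical processes

### 5.1. Comparison with independent sampling

Hoeffding [19] compared simple random sampling with sampling with replacement. The next theorem extends this comparison for norms, up to a constant, to every design satisfying Condition 3.2.

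**Theorem 5.1.** *Let $\xi$ have fixed inclusion probabilities $\pi_i>0$ and satisfy Condition 3.2. For every bounded $T\subset\mathbb R^N$,*
$$
E\sup_{t\in T}\Big|\sum_i\Big(\frac{\xi_i}{\pi_i}-1\Big)t_i\Big|\le Lr\,E\sup_{t\in T}\Big|\sum_i\Big(\frac{\beta_i}{E\beta_i}-1\Big)t_i\Big|,\tag{5.1}
$$
*where the $\beta_i$ are independent and either*

1. *Bernoulli$(p)$, with $0<p\le\min(1/2,\pi_1,\dots,\pi_N)$; or*
2. *Poisson$(\pi_i)$.*

### 5.2. Maximal inequality and Glivenko–Cantelli theorem

Let $R_k(\mathcal F)=E\|\sum_{i\le k}\varepsilon_if(W_i)\|_{\mathcal F}$, where the $\varepsilon_i$ are independent random signs. By [29], Lemma 2.3.6,
$$
k^{-1/2}R_k(\mathcal F)\le2E\|\mathbb G_k\|_{\mathcal F}+\|P\|_{\mathcal F}.\tag{5.2}
$$

**Theorem 5.2.** *Under Conditions 3.1 and 3.2, for every class $\mathcal F\subset L_1(P)$,*
$$
E\|\mathbb G_N^\pi\|_{\mathcal F}\le Lr\kappa\,n^{-1/2}R_n(\mathcal F).
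$$

The right side involves a complete sample of size $n$ and does not otherwise depend on $N$. Applied to localized classes, it is the modulus bound required by the rate theorem for $M$-estimators ([29], Theorem 3.2.5).

**Corollary 5.1.** *Under Conditions 3.1–3.3, $\|\mathbb P_N^{\pi,a}-P\|_{\mathcal F}\to_P0$ for every $P$-Glivenko–Cantelli class with an integrable envelope.*

### 5.3. Donsker theorem

**Theorem 5.3.** *Let $\mathcal F$ be $P$-Donsker with $\|P\|_{\mathcal F}<\infty$. Under Conditions 3.1–3.3, $\mathbb G_N^{\pi,a}$ is asymptotically tight in $\ell^\infty(\mathcal F)$. If Condition 3.4 also holds, it converges weakly to a centered Gaussian process with covariances given by (3.1).*

This theorem and both $Z$-theorems rest on the following lemma.

**Lemma 5.1.** *Assume Conditions 3.1–3.3. Let the classes $\mathcal F_N$ have a common, almost surely finite envelope. If $\|\mathbb G_n\|_{\mathcal F_N}\to_P0$ and $\sup_{\mathcal F_N}P|f|\to0$, then $\|\mathbb G_N^{\pi,a}\|_{\mathcal F_N}\to_P0$.*

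When $\rho=0$, Condition 3.2(b) cannot simply be omitted.

**Proposition 5.1.** *There are a uniformly bounded $P$-Donsker class $\mathcal F$ and designs satisfying Conditions 3.1 and 3.2(a), with $n/N\to0$, such that $\|\mathbb G_N^\pi\|_{\mathcal F}\to\infty$ in probability.*

## 6. Discussion

Several questions remain. For the cube method we have the expansion (3.3), but we have identified the limit law only in the case of Remark 4.1. Theorem 5.1(2) allows arbitrary inclusion probabilities, whereas the $Z$-theorems assume that they are all of the same order. Dropping that assumption would require weighted versions of the model conditions. We have also not treated variance estimation.

The optimality in Corollary 3.1 is within the class of weighted likelihood estimators. Information bounds under dependent designs with $\rho>0$ are derived in [11], and in restricted models they can be smaller than $\Sigma_*$.

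## Appendix: Proofs

### A.1. Results from the literature

Let $\gamma_\alpha(T,d)=\inf\sup_{t\in T}\sum_{k\ge0}2^{k/\alpha}\operatorname{diam}_d(A_k(t))$. The infimum is over refining sequences of partitions of $T$, with one cell at level 0 and at most $2^{2^k}$ cells at level $k$, and $A_k(t)$ is the cell containing $t$. Let $(\delta_j)$ be a finite family of independent Bernoulli$(p)$ variables, $0<p\le1/2$.

**(F1)** (Talagrand [27], Theorem 11.12.1, based on Bednorz and Martynek [4].) Let $s(T)=E\sup_T|\sum_j(\delta_j-p)t_j|$. Then $T\subset T_1+T_2$ for sets satisfying
$$
\sqrt p\,\gamma_2(T_1,\|\cdot\|_2)+\gamma_1(T_1,\|\cdot\|_\infty)+E\sup_{t\in T_2}\sum_j\delta_j|t_j|\le Ls(T).
$$

**(F2)** ([27], Theorem 4.5.13.) Suppose that, for two metrics $d_1,d_2$ and all $u>0$,
$$
\Pr(|Y_s-Y_t|\ge u)\le2\exp\big[-\min\{u^2/d_2(s,t)^2,\ u/d_1(s,t)\}\big].
$$
Then $E\sup_{s,t\in T}|Y_s-Y_t|\le L\{\gamma_2(T,d_2)+\gamma_1(T,d_1)\}$.

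**(F3)** (Park and Pham [22], Theorem 1.2.) Let $M(S)=\sup_{t\in T}\sum_{j\in S}|t_j|$ and $\mu=EM(\{j:\delta_j=1\})\in(0,\infty)$. For a universal $L_0\ge2$, there is a family $\mathcal G$ of sets with $\sum_{G\in\mathcal G}p^{|G|}\le1/2$ such that every $S$ with $M(S)\ge L_0\mu$ contains a member of $\mathcal G$.

Splitting the index set into two parts is also the strategy of [23]. There the second part is bounded in $\ell_1$, and so is harmless for any bounded weights. In (F1) it is controlled only on average under independent sampling. We use (F3) to transfer that control to the dependent design.

### A.2. Proof of Theorem 5.1

**Lemma A.1.** *Give unit $i$ a number $m_i$ of slots, and let $q_i\le1/m_i$. Let each sampled unit independently occupy at most one of its slots, each with probability $q_i$. Write $\zeta_{ik}$ for the occupation indicators. If $\xi$ satisfies Condition 3.2(a), then for $\max|t_{ik}|\le1/r$,*
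$$
\log E\exp\sum_{i,k}t_{ik}(\zeta_{ik}-\pi_iq_i)\le5r\sum_{i,k}\pi_iq_it_{ik}^2 .
$$
*If $\xi$ satisfies Condition 3.2(b), so does $\zeta$, with the same $r$.*

*Proof.* Let $\tau_i$ equal $t_{ik}$ with probability $q_i$ for each $k$, and 0 otherwise. Put $s_i=\log Ee^{\tau_i}$. Then $|s_i|\le1/r$ and $E\tau_i\le s_i\le E\tau_i+E\tau_i^2$. Hence $|s_i|\le2E|\tau_i|$ and $s_i^2\le4E\tau_i^2$. Conditioning on $\xi$, the left side equals
$$
\log Ee^{\sum_is_i(\xi_i-\pi_i)}+\sum_i\pi_i(s_i-E\tau_i)\le(4r+1)\sum_i\pi_iE\tau_i^2 .
$$
For (b), choose the slots independently of $A$ given $\xi$, and retain the occupied slots of the units in $A$. A set containing two slots of one unit is never retained. Any other set is retained with probability at most the product of the corresponding $\pi_iq_i$. ∎

We prove (5.1) for $\beta_i\sim\operatorname{Bin}(m_i,p)$, where $p\le1/2$ and $1\le m_i\le\pi_i/p$. Case 1 is $m_i=1$. Case 2 follows by taking $m_i=\lfloor\pi_i/p\rfloor$ and $p\to0$, since the $\beta_i$ then converge in law with bounded second moments. We may assume that $T$ is finite and contains 0.

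*Step 1: equal probabilities.* Apply Lemma A.1 with $q_i=p/\pi_i$, so that every slot is occupied with probability $p$. Put $\tilde t_{ik}=t_i/(m_ip)$ and $\tilde T=\{\tilde t:t\in T\}$. Index the slots by $j$, and write $Y_v=\sum_j(\zeta_j-p)v_j$. Then
$$
E[Y_{\tilde t}\mid\xi]=\sum_i(\xi_i/\pi_i-1)t_i,
$$
and $s=s(\tilde T)$ is the expectation on the right of (5.1). By Jensen's inequality it suffices to show $E\sup_{\tilde T}|Y_v|\le Lrs$.

Take $\tilde T\subset T_1+T_2$ from (F1), with both sets finite. Since $0\in\tilde T$,
$$
\sup_{\tilde T}|Y_v|\le\sup_{v,v'\in T_1}|Y_v-Y_{v'}|+2\sup_{T_2}|Y_v|.
$$

*Step 2: the set $T_1$.* Lemma A.1 and Chernoff's bound give
$$
\Pr(|Y_v|\ge u)\le2\exp\Big[-\min\Big\{\frac{u^2}{20rp\|v\|_2^2},\ \frac u{2r\|v\|_\infty}\Big\}\Big].
$$
By (F2) and (F1), the supremum over $T_1$ has expectation at most $Lrs$.

*Step 3: the set $T_2$.* Define $M$ and $\mu$ as in (F3) for $T_2$. Then $\mu\le Ls$, and we may assume $\mu>0$. For $v\in T_2$ we have $p\sum_j|v_j|\le\mu$. Let $A$ be the set that Condition 3.2(b) provides for $\zeta$. Jensen's inequality gives $M(\{j:\zeta_j=1\})\le rE[M(A)\mid\zeta]$, and so
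$$
E\sup_{T_2}|Y_v|\le\mu+rEM(A).
$$
It remains to prove $EM(A)\le L\mu$.

Put $c_j=M(\{j\})$ and $H=\{j:c_j>2\mu\}$. By Markov's inequality, $(1-p)^{|H|}\ge1/2$. Considering the events on which exactly one $j\in H$ has $\delta_j=1$, we get $\mu\ge(p/2)\sum_Hc_j$. Therefore
$$
EM(A\cap H)\le p\sum_{j\in H}c_j\le2\mu .
$$

Put $\lambda=L_0\mu$, so that $c_j\le\lambda$ outside $H$. Suppose $M(A\setminus H)\ge2k\lambda$, and let $v$ attain this supremum. We can successively remove from $A\setminus H$ a total of $k$ disjoint sets, each with $\sum|v_j|\in[\lambda,2\lambda)$. By (F3), $A$ then contains $k$ disjoint members of $\mathcal G$. Since $\Pr(S\subset A)\le p^{|S|}$,
$$
\Pr\{M(A\setminus H)\ge2k\lambda\}\le\sum_{G_1,\dots,G_k\in\mathcal G}p^{|G_1|+\dots+|G_k|}\le2^{-k}.
$$
Thus $EM(A\setminus H)\le4\lambda$, and $EM(A)\le(2+4L_0)\mu$. ∎

### A.3. Proofs of Theorem 5.2 and Corollary 5.1

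The sequence $R_k=R_k(\mathcal F)$ is nondecreasing and subadditive, so $R_k\le(1+k/n)R_n$. Symmetrization gives
$$
\sqrt n\,E\|\mathbb P_N-P\|_{\mathcal F}\le2\sqrt n\,R_N/N\le4R_n/\sqrt n .
$$
Apply Theorem 5.1(1) conditionally on $(W_i)$, with the nonrandom value $p=n/(2\kappa N)$. A further symmetrization gives
$$
E\|\mathbb D_N\|_{\mathcal F}\le\frac{Lr\kappa}{\sqrt n}E\Big\|\sum_{i\le N}\varepsilon_i\delta_if(W_i)\Big\|_{\mathcal F}=\frac{Lr\kappa}{\sqrt n}ER_K,
$$
where $K\sim\operatorname{Bin}(N,p)$. As $ER_K\le(1+Np/n)R_n\le2R_n$, the theorem follows.

By (4.2) and Condition 3.3, $\max_i|a_i-1|=O_P(n^{-1/2})$. Hence, uniformly in $f$,
$$
|\mathbb G_N^{\pi,a}f-\mathbb G_N^\pi f|\le O_P(1)\,\mathbb P_N^\pi|f|.\tag{A.1}
$$
For a Glivenko–Cantelli class with integrable envelope $F$, uniform integrability and (5.2) give $R_n/n\to0$. The corollary follows from the theorem, (A.1) and $E\mathbb P_N^\pi F=PF$. ∎

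### A.4. Proof of Lemma 5.1

Let $F_N=\sup_{\mathcal F_N}|f|$, let $F$ be the common envelope, and let $(W_i')$ be an independent copy of $(W_i)$. By hypothesis,
$$
\Big\|\sum_{i\le n}\{f(W_i)-f(W_i')\}\Big\|_{\mathcal F_N}=o_P(\sqrt n).\tag{A.2}
$$
Lévy's inequality for the largest summand gives $n\Pr\{\|f(W)-f(W')\|_{\mathcal F_N}>\epsilon\sqrt n\}\to0$ for every $\epsilon>0$. This probability is at least $P(F_N>2\epsilon\sqrt n)P(F\le\epsilon\sqrt n)$. We can therefore choose $\epsilon_N\to0$ with
$$
nP(F_N>\epsilon_N\sqrt n)\to0 .\tag{A.3}
$$

Put $\bar f=f1\{F_N\le\epsilon_N\sqrt n\}$, and let $\bar{\mathcal F}_N$ be the truncated class. With probability tending to one, truncation affects none of the $W_i,W_i'$ with $i\le n$. Since $\pi_i\le\kappa n/N$, (A.3) shows that the same is true of all sampled units.

Thus (A.2) holds for $\bar{\mathcal F}_N$. Its summands are symmetric and bounded by $2\epsilon_N\sqrt n$, so the Hoffmann-Jørgensen inequality ([29], Proposition A.1.5) upgrades it to convergence in mean. Jensen's inequality then gives $E\|\mathbb G_n\|_{\bar{\mathcal F}_N}\to0$.

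With probability tending to one, $\mathbb G_n\bar f-\mathbb G_nf=\sqrt nP(f-\bar f)$ for all $f$. The nonrandom quantity $\sqrt n\sup_f|P(f-\bar f)|$ must therefore tend to zero.

By (5.2), $R_n(\bar{\mathcal F}_N)=o(\sqrt n)$. The contraction principle gives the same bound for the class of absolute values. Theorem 5.2 now yields
$$
\sup_f|\mathbb G_N^\pi\bar f|\to_P0,\qquad\sup_f\mathbb P_N^\pi|\bar f|\to_P0 .
$$
When no sampled unit is affected, $\mathbb G_N^\pi f=\mathbb G_N^\pi\bar f-\sqrt nP(f-\bar f)$ and $\mathbb P_N^\pi|f|=\mathbb P_N^\pi|\bar f|$. Now apply (A.1). ∎

### A.5. Proof of Theorem 5.3

The class $\mathcal F$ is totally bounded in $L_2(P)$ and has an almost surely finite envelope. Apply Lemma 5.1 to $\{f-g:f,g\in\mathcal F,\ P(f-g)^2<\delta_N\}$ for arbitrary $\delta_N\downarrow0$. This gives asymptotic equicontinuity. The marginals are bounded in probability by (4.2) and (A.1), so the process is asymptotically tight.

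Now assume Condition 3.4. For every $u\in L_1(P)$,
$$
\mathbb P_N^\pi u\to_PPu,\qquad\frac1N\sum_i\frac{\xi_i}{\pi_i}b_iu(W_i)\to_PP(bu).\tag{A.4}
$$
Indeed, for bounded $u$ the conditional means given $(W_i)$ converge, and the conditional variances are $O(1/n)$ by (4.2). Both expressions have $L_1$ norm at most $\kappa P|u|$, which extends (A.4) to all integrable $u$.

Let $f\in L_2(P)$ be real valued and put $e=f-m_f$. Condition 3.3 and (A.4) give $\mathbb G_N^{\pi,a}f=\mathbb G_N^\pi f-\mathbb D_NQf+o_P(1)$. Hence
$$
\mathbb G_N^{\pi,a}f=\sqrt{n/N}\,\mathbb G_Nm_f+\mathbb D_N(m_f-Qf)+\frac1{\sqrt n}\sum_i\xi_ib_ie(W_i)+o_P(1).
$$
Decompositions of this kind are standard; see [1, 11, 23].

Given $(\mathcal A_N,\xi)$, the summands of the third term are independent and centered. Its conditional variance tends in probability to $P[b\operatorname{Var}(f\mid V)]$ by (A.4). The expectation of its Lindeberg sum is at most $\kappa P[e^21\{\kappa|e|>\epsilon\sqrt n\}]\to0$. The third term is thus conditionally asymptotically normal.

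The second term is measurable with respect to $(\mathcal A_N,\xi)$, and Condition 3.4(b) gives its conditional limit given $\mathcal A_N$. The first term is $\mathcal A_N$-measurable and tends to $N(0,\rho\operatorname{Var}m_f)$. Conditioning successively in the characteristic function gives $\mathbb G_N^{\pi,a}f\rightsquigarrow N(0,\Sigma(f))$. The Cramér–Wold device completes the proof. ∎

### A.6. Proofs of Theorems 3.1 and 3.2

For Theorem 3.1, choose $\delta_N\downarrow0$ with $\Pr(\|\hat\vartheta_N-\vartheta_0\|>\delta_N)\to0$. By Condition 3.5(b), Lemma 5.1 applies to
$$
\{\psi_{\vartheta,h}-\psi_{\vartheta_0,h}:\|\vartheta-\vartheta_0\|\le\delta_N,\ h\in\mathcal H\}.
$$
With Condition 3.5(a), this gives, in $\ell^\infty(\mathcal H)$,
$$
\sqrt n\,\Psi(\hat\vartheta_N)=-\mathbb G_N^{\pi,a}\psi_{\vartheta_0,\cdot}+o_P(1).
$$
The right side is $O_P(1)$ by Theorem 5.3. Differentiability and the bounded inverse give $\|\hat\vartheta_N-\vartheta_0\|=O_P(n^{-1/2})$. The left side may therefore be replaced by $\sqrt n\,\dot\Psi(\hat\vartheta_N-\vartheta_0)$, and (3.2) gives (3.3).

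For Theorem 3.2, apply Lemma 5.1 to the coordinates of $\varphi_{\theta,\eta}-\tilde\ell$ on the neighborhoods of Condition 3.6(b) with $k=n$. If $\delta_k$ decreases slowly enough and $C$ is large, these contain the estimator with limiting probability arbitrarily close to one. Thus
$$
\sqrt n\,P\varphi_{\hat\theta_N,\hat\eta_N}=-\mathbb G_N^{\pi,a}\tilde\ell+o_P(1).
$$
By Condition 3.6(c) and $\alpha\beta>1/2$, the left side equals
$$
-\sqrt n(\hat\theta_N-\theta_0)+o_P\big(1+\sqrt n|\hat\theta_N-\theta_0|\big).
$$
This gives first $\sqrt n$-consistency and then (3.3). In both theorems, the limit law follows from Theorem 5.3 applied to the coordinates of $\tilde\ell$. ∎

### A.7. Proof of Proposition 5.1

Let $W=V$ be uniform on $[0,1]$. For some fixed $D$, there are arbitrarily large $D$-regular graphs whose random-walk operator $K$ has $L_2$ norm at most $1/6$ on mean-zero functions [20]. For $k\ge1$, put $n=16^k$ and take such a graph with $q\ge D^n$ vertices. Divide $[0,1]$ into $nq$ equal cells indexed by $(j,x)$, where $j\le n$ and $x$ is a vertex. Let $\mathcal C_k$ consist of the unions of cells $(1,x_1),\dots,(n,x_n)$ along walks in the graph. Then $|\mathcal C_k|\le q^2$, and each member has probability $1/q$.

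*The class.* We claim that $E\|\mathbb G_m\|_{\mathcal C_k}\le L$ for all $m$ and $k$. If $m\le\sqrt q$, some member contains at least $l$ observations with probability at most $q^2(m/q)^l\le q^{2-l/2}$, so the largest count has bounded mean. If $m>\sqrt q$, Bernstein's inequality gives the bound $L\{\sqrt{(\log q)/q}+(\log q)/\sqrt m\}$. This proves the claim.

Put $\mathcal F=\bigcup_k\{2^{-k}1_C:C\in\mathcal C_k\}$. The levels $k\le k_0$ form a finite class. The other levels contribute at most $L2^{-k_0}$ to $E\|\mathbb G_m\|_{\mathcal F}$, uniformly in $m$. Hence $\mathcal F$ is Donsker.

*The design.* Choose increasing $N_k\ge nq$ such that, for $N\ge N_k$, all cells contain between $N/(2nq)$ and $2N/(nq)$ units with probability at least $1-1/k$. Use level $k$ when $N_k\le N<N_{k+1}$. On the event just described, run a stationary walk $(Z_j)_{j\le n}$ and select one unit uniformly from each cell $(j,Z_j)$. Off this event, use Bernoulli$(n/N)$ sampling. Condition 3.1 holds with $\kappa=2$.

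The set $C$ corresponding to the realized walk has $\mathbb P_N^\pi C\ge1/2$. So $\|\mathbb G_N^\pi\|_{\mathcal F}\ge2^k(1/2-1/q)$ with probability tending to one.

*Concentration.* Work in $L_2$ of the uniform law on the vertices. Let $t$ have mean zero, with $|t|\le1$ and $\|t\|=\sigma$. Write $v=c+v_0$ and $K(e^tv)=c'+v_0'$, where $c,c'$ are constants and $v_0,v_0'$ have mean zero. Using $|e^t-1|\le2|t|$ and $e^t\le1+t+t^2\le3$, we get
$$
|c'|\le(1+\sigma^2)|c|+2\sigma\|v_0\|,\qquad\|v_0'\|\le\sigma|c|/3+\|v_0\|/2 .
$$
By the Cauchy–Schwarz inequality,
$$
\|K(e^tv)\|^2\le(1+8\sigma^2)\big\{(1+\sigma^2)^2c^2+\tfrac12\|v_0\|^2\big\}+\sigma^2c^2+\tfrac12\|v_0\|^2\le e^{11\sigma^2}\|v\|^2 .
$$
Multiplying these operator bounds gives $E\exp\sum_jt_j(Z_j)\le\exp(6\sum_j\|t_j\|^2)$ for centered $t_j$ with $|t_j|\le1$. The cell indicators therefore satisfy Condition 3.2(a) with $r=6$. By Lemma A.1, with the units of a cell as its slots, the unit indicators satisfy it with $r=30$. ∎
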